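# Partial regularity for liquid crystal flows with flow alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Caffarelli–Kohn–Nirenberg theorems for the three-dimensional Beris–Edwards system with an arbitrary flow-alignment parameter $\xi$. With the Ball–Majumdar potential, or the Landau–de Gennes potential in the physical regime, there are global weak solutions whose singular set has zero one-dimensional parabolic measure. With arbitrary stable Landau–de Gennes coefficients and anisotropic elasticity, the singular set has parabolic dimension at most $1$. The same bound holds for the Ginzburg–Landau Ericksen–Leslie system with full Leslie stress, where the previous bound, in a special case, was $15/7$. In two dimensions we obtain global smoothness and strict physicality for the Ball–Majumdar model for every $\xi$.

## 1. Introduction

### 1.1 The equations

Let $d\in\{2,3\}$, and let the order parameter $Q$ take values in a Euclidean space $V$. We write $(\nabla u)_{ij}=\partial_ju_i$ and denote its symmetric and skew parts by $D$ and $\Omega$. For a constant, symmetric, positive definite $\mathbb A$, put
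$$W=\tfrac12\mathbb A\nabla Q\cdot\nabla Q,\qquad \mathcal LQ=\partial_j(\mathbb A\nabla Q)_j,\qquad T_{ij}=\partial_iQ\cdot(\mathbb A\nabla Q)_j .$$
Let $S(Q)$ and $R(Q)$ be linear maps from $\mathbb R^{d\times d}$ into $V$ and into another Euclidean space, respectively. We assume that they are smooth in $Q$ and satisfy
$$|S|+|R|\le C_0(1+|Q|^2),\qquad |S'|+|R'|\le C_0(1+|Q|).\tag{1}$$
For $\nu,\Gamma>0$ we consider
$$\begin{gathered}
\dot Q:=\partial_tQ+u\cdot\nabla Q=S\nabla u+\Gamma H,\qquad
\partial_tu+\operatorname{div}(u\otimes u)=\operatorname{div}\sigma,\qquad \operatorname{div}u=0,\\
\sigma=\nu\nabla u-pI-\tau,\qquad \tau=T+S^*H-R^*K,\qquad H=\mathcal LQ-f,\qquad K=R\nabla u,
\end{gathered}\tag{2}$$
where $f=F'(Q)$. We call the potential $F$ *regular* if $F\in C^\infty(V)$, $F\ge|Q|^2-C$ and $|F''|\le C(1+|Q|^2)$.

**Beris–Edwards.** Here $V$ is the space of symmetric traceless $d\times d$ matrices and $R=0$. With $M=Q+I/d$ and $G=\xi D+\Omega$,
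$$S\nabla u=GM+MG^T-2M\operatorname{tr}(GM).\tag{3}$$
Then $-S^*H=-\xi(MH+HM)+2\xi(Q\cdot H)M+QH-HQ$ is the usual stress. The Landau–de Gennes potential
$$F=\tfrac a2|Q|^2-\tfrac b3\operatorname{tr}Q^3+\tfrac c4|Q|^4,\qquad c>0,$$
is regular.

The *Ball–Majumdar model* [BM] is the Beris–Edwards system with $W=\frac L2|\nabla Q|^2$ and $F=\alpha_1\psi-\frac{\alpha_2}2|Q|^2$, where $\alpha_1>0$. Here $\psi(Q)$ is the minimum of $\int_{\mathbb S^{d-1}}\rho\log\rho$ over probability densities with second moment $M$. Its domain is the physical set $\mathcal D=\{Q:M>0\}$.

**Ericksen–Leslie.** Here $Q=n\in\mathbb R^3$ and $F=\frac14(|n|^2-1)^2$. Let the Leslie coefficients satisfy Parodi's relation $\gamma_2:=\mu_6-\mu_5=\mu_2+\mu_3$, together with
$$\gamma_1:=\mu_3-\mu_2>0,\quad\mu_4>0,\quad\mu_1\ge0,\quad\mu_*:=\mu_5+\mu_6-\gamma_2^2/\gamma_1\ge0.$$
The system with full Leslie stress is (2) with $\nu=\mu_4/2$, $\Gamma=1/\gamma_1$ and
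$$S\nabla u=\Omega n-\tfrac{\gamma_2}{\gamma_1}Dn,\qquad R\nabla u=(\sqrt{\mu_1}\,n\cdot Dn,\ \sqrt{\mu_*}\,Dn).$$

### 1.2 Solutions

Write $L^pL^q=L^p_tL^q_x$, and put
$$w=(u,\nabla Q),\qquad \mathcal E^k=L^\infty H^k\cap L^2H^{k+1},\qquad P_r(z)=B_r(x)\times(t-r^2,t+r^2)$$
for $z=(x,t)$. A *weak solution* solves (2) in distributions and satisfies, locally,
$$Q\in\mathcal E^1,\qquad u\in\mathcal E^0,\qquad K,f\in L^2,\qquad p\in L^2L^{6/5}.\tag{4}$$
In the Ball–Majumdar model we also require $Q\in\mathcal D$ a.e. Since $\mathcal E^1\subset L^{10}$, for both kinds of potential we have
$$\tilde f:=(1+|Q|^2)|f|\in L^2_{\rm loc}.$$

A weak solution is *suitable* if, in distributions,
$$\partial_te+\operatorname{div}J+\nu|\nabla u|^2+|K|^2+\Gamma|H|^2+f\cdot\dot Q\le0,\tag{5}$$
where
$$e=\tfrac12|u|^2+W,\qquad J_j=eu_j-\sigma_{ij}u_i-\dot Q\cdot(\mathbb A\nabla Q)_j.$$
Smooth solutions satisfy (5) with equality. This is the physical energy balance, because $f\cdot\dot Q$ is the material derivative of $F(Q)$.

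A point is *regular* if, near it, $Q$ stays in a compact subset of the domain of $F$, and $u$, $Q$ and all their spatial derivatives are Hölder continuous. For the Ball–Majumdar model the first property is called *strict physicality*. The remaining points form the relatively closed singular set $\Sigma$.

Let $\mathcal P^1$ and $\mathcal P^1_{\log}$ be the parabolic Hausdorff measures with gauges $r$ and $r|\log r|^{-10}$. A $\mathcal P^1_{\log}$-null set has parabolic dimension at most $1$.

### 1.3 Previous results

Caffarelli, Kohn and Nirenberg [CKN] proved $\mathcal P^1(\Sigma)=0$ for the Navier–Stokes equations. Lin and Liu [LL] extended this to the director model with $S=R=0$. Du, Hu and Wang [DHW] extended it to the Beris–Edwards system with either potential, one elastic constant, and $\xi=0$. Both extensions rely on a maximum principle for the order parameter.

Koch [K] asked what partial regularity survives without a maximum principle. He obtained dimension $9/2$ for a class of functions satisfying an energy inequality but not necessarily the equations. Du and Wang [DW] obtained dimension $15/7$ for the director model on $\mathbb R^3$ with stretching, one elastic constant and $R=0$.

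For the three-dimensional Beris–Edwards system with $\xi\ne0$, and for the full Leslie stress, global weak solutions are known [PZ2, W, ZSX, CRW]. To our knowledge no theorem of Caffarelli–Kohn–Nirenberg type was known for either system.

In two dimensions, global regularity is known for the polynomial potential [PZ1, PZ2, CRWX]. For the Ball–Majumdar model, Wilkinson [W] proved strict physicality and two-dimensional regularity when $\xi=0$.

### 1.4 New results

**Theorem 1.** *Let $(u,Q,p)$ be a suitable weak solution on an open subset of $\mathbb R^d\times\mathbb R$.*

*(a) If $d=3$ and $F$ is regular, then $\mathcal P^1_{\log}(\Sigma)=0$.*

*(b) Suppose that $F$ is regular and $Q$ is locally bounded, or that the system is the Ball–Majumdar model with any $\xi\in\mathbb R$. Then $\mathcal P^1(\Sigma)=0$ if $d=3$, and $\Sigma=\emptyset$ if $d=2$.*

**Theorem 2.** *Let $u_0\in L^2(\mathbb T^d)$ be divergence free, and let $Q_0\in H^1(\mathbb T^d)$ with $F(Q_0)\in L^1$. In each case below there is a global weak solution with these data that satisfies the global energy inequality and has the stated properties for $t>0$.*

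*(a) If $d=3$ and $F$ is regular, then $\mathcal P^1_{\log}(\Sigma)=0$.*

*(b) For the Ball–Majumdar model with any $\xi$, the solution is suitable. If $d=3$, then $\mathcal P^1(\Sigma)=0$. If $d=2$, it is smooth and strictly physical for all $t>0$.*

*(c) Consider the three-dimensional Beris–Edwards system with any $\xi$, with $W=\frac L2|\nabla Q|^2$, and with a Landau–de Gennes potential satisfying*
$$6a+b+c\ge0,\qquad 3a-b+2c\ge0.\tag{6}$$
*If $Q_0\in\overline{\mathcal D}$ a.e., then $Q\in\overline{\mathcal D}$ a.e., the solution is suitable, and $\mathcal P^1(\Sigma)=0$.*

Condition (6) says exactly that the ODE $Q'=-F'(Q)$ preserves $\overline{\mathcal D}$.

Part (a) of each theorem reaches the Navier–Stokes dimension but misses $\mathcal P^1(\Sigma)=0$ by a logarithm. The solution in Theorem 2(a) is a limit of suitable solutions of truncated systems. We do not claim that it is itself suitable.

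### 1.5 Method

The coupling terms $S\nabla u$ and $S^*H$ are of top order and are not small. Paicu and Zarnescu [PZ1] observed that their cancellation in the energy law persists for higher derivatives, once the coefficient is taken outside the derivative. We use a local version of this idea, valid for bounded measurable coefficients (Lemma 3). It drives both a compactness argument in the style of Lin [L] and [DHW] and the higher regularity theory.

Two further ingredients replace the maximum principles. First, we apply the energy inequality on very short time intervals. This makes the recursion between scales linear, so the local means of $Q$ stay bounded outside a one-dimensional set (Lemma 4). Second, the vector field (3) is tangent to $\partial\mathcal D$ for every $\xi$. This makes the singular potential a subcritical force (Lemma 8).

We repeatedly use the following **pressure splitting**. By (2),
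$$-\Delta p=\operatorname{div}\operatorname{div}\mathcal F,\qquad \mathcal F=u\otimes u+\tau.$$
On $P_\rho$, therefore, $p$ is a Calderón–Zygmund transform of $1_{B_\rho}\mathcal F$ plus a function harmonic in $x$. On smaller cylinders, the $L^2L^\infty$ norm of the harmonic part is controlled by the $L^2L^{6/5}(P_\rho)$ norms of $p$ and $\mathcal F$.

## 2. The cancellation

Consider the linear system
$$\begin{gathered}\partial_tq=S_0\nabla v+\Gamma\mathcal Lq+g_1,\qquad \partial_tv=\operatorname{div}\sigma_0,\qquad\operatorname{div}v=0,\\
\sigma_0=\nu\nabla v-\pi I-S_0^*\mathcal Lq+R_0^*R_0\nabla v+g_2.\end{gathered}\tag{7}$$

**Lemma 3.** *Let $S_0,R_0$ be bounded and measurable on a cylinder $P$. Suppose (7) holds with $\omega=(v,\nabla q)\in L^2H^1$ and $\pi,g\in L^2$. Then, for each cylinder $P'\Subset P$,*
$$\|\omega\|_{\mathcal E^0(P')}\le C\big(\|\omega\|_{L^2(P)}+\|\pi\|_{L^2H^{-1}(P)}+\|g\|_{L^2(P)}\big).\tag{8}$$
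*If $S_0,R_0$ are constant and $g=0$, then also*
$$\|\omega\|_{L^\infty W^{1,\infty}(P')}+\|\pi\|_{L^2L^\infty(P')}\le C\big(\|\omega\|_{L^2(P)}+\|\pi\|_{L^2(P)}\big).\tag{9}$$
*The constants depend on $S_0,R_0$ only through their sup norms.*

*Proof.* We have $\partial_t\omega\in L^2H^{-1}$, so the energy computation is legitimate. Put $e_0=\frac12|v|^2+W(\nabla q)$ and $J_0=-\sigma_0^Tv-\partial_tq\cdot\mathbb A\nabla q$. The terms $S_0\nabla v\cdot\mathcal Lq$ and $S_0^*\mathcal Lq:\nabla v$ cancel pointwise, leaving
$$\partial_te_0+\operatorname{div}J_0+\nu|\nabla v|^2+|R_0\nabla v|^2+\Gamma|\mathcal Lq|^2=-g_1\cdot\mathcal Lq-g_2:\nabla v.\tag{10}$$
Test this with the square of a cutoff $\zeta$. We have $|J_0-\pi v|\le C(|\nabla v|+|\mathcal Lq|+|g|)|\omega|$ and
$$\Big|\int\pi v\cdot\nabla\zeta^2\Big|\le C\|\pi\|_{H^{-1}}\big(\|\zeta\nabla v\|_2+\|v\|_2\big).$$
Young's inequality and the interior $H^2$ estimate for $\mathcal L$ give (8).

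For constant coefficients, argue by induction on $k\ge1$. Suppose that locally $\omega\in L^2H^k$ and $\pi\in L^2H^{k-1}$. Applying (8) to spatially mollified derivatives of order $k$ gives $\omega\in\mathcal E^k$ locally. The pressure equation then gives $\pi\in L^2H^k$ locally. Sobolev embedding yields (9). ∎

## 3. From small dissipation to small energy

In Sections 3 and 4, $(u,Q,p)$ satisfies (2), (4) and (5), where $f$ is any function with $\tilde f\in L^2$. Constants depend on $S$ and $R$ only through $C_0$. This class of solutions is invariant under
$$(u,Q,p,f)\mapsto(ru,Q,r^2p,r^2f)(x+r\,\cdot\,,\ t+r^2\,\cdot\,).$$

Using the rescaled fields on $P_1$, define the following functions of $(z,r)$:
$$A=\|w\|_{L^\infty L^2},\qquad E=\|(\nabla w,K)\|_{L^2},\qquad \Pi=\|p\|_{L^2L^{6/5}},\qquad N=\|\tilde f\|_{L^2},$$
$$m=\operatorname*{ess\,sup}_t\frac1{|B_1|}\Big|\int_{B_1}Q\,dx\Big|,\qquad X=A+E+\Pi.$$
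In the original variables,
$$A^2=r^{2-d}\operatorname*{ess\,sup}_t\int_{B_r}|w|^2,\qquad E^2+N^2=r^{2-d}\iint_{P_r}\big(|\nabla w|^2+|K|^2+\tilde f^2\big).$$

Take $r=1$. The Sobolev–Poincaré inequality gives
$$\|Q\|_{L^\infty L^6}\le C(m+A),\qquad m(\theta)\le m+C_\theta A.\tag{11}$$
Set $\mathcal G=|w|^2+(1+|Q|^2)(|\nabla w|+|K|+|f|)$. Then
$$|\mathcal F|+|\partial_tQ|\le C\mathcal G,\qquad |J|\le C(|p|+\mathcal G)|w|,\qquad \|f\cdot\dot Q\|_{L^1}\le CN(E+N).\tag{12}$$
By Hölder's inequality and (11),
$$\|\mathcal G\|_{L^2L^{6/5}}\le C\big(A(A+E)+(1+m+A)^2E+N\big).\tag{13}$$

The next lemma requires no smallness of $m$, $A$ or $\Pi$.

**Lemma 4.** *There are $\theta_0\in(0,\frac14]$ and $C_1,C\ge1$ with the following property. Put $Y=4C_1A+\Pi^{1/2}$. If $E(r)+N(r)\le\eta$ with $0<\eta\le1$, then*
$$Y(\theta_0r)\le\tfrac12Y(r)+C\eta^{1/4}\big(1+m(r)+Y(r)\big),\qquad m(\theta_0r)\le m(r)+\tfrac14Y(r).$$

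*Proof.* Take $r=1$ and $\theta\le\frac14$, and put $Z=1+m+A+\Pi^{1/2}$. By (13), $\|\mathcal G\|_{L^2L^{6/5}}\le C(A^2+\eta Z^2)$. The pressure splitting gives
$$\Pi(\theta)\le C\theta\,\Pi+C_\theta(A^2+\eta Z^2).\tag{14}$$

Let $\ell=\eta/(2Z^2)$. Let $\phi(x)$ be a cutoff equal to $1$ on $B_\theta$ and supported in $B_{2\theta}$. Fix a Lebesgue point $t\in(-\theta^2,\theta^2)$ of $\int e\phi\,dx$. There is a Lebesgue point $s\in(t-\ell,t)$ with $\|w(s)\|_{L^2(B_1)}\le A$ and
$$\|\nabla w(s)\|_{L^2(B_1)}^2\le\eta^2/\ell=2\eta Z^2.$$
Subtracting the mean of $w(s)$ over $B_1$ and using Poincaré's inequality, we get
$$\int e(s)\phi\le C\theta^dA^2+C\eta Z^2.$$
On the short interval $(s,t)$,
$$\|w\|_{L^2(s,t;L^6)}\le C(\ell^{1/2}A+E)\le C\eta^{1/2}.$$
Also $\||p|+\mathcal G\|_{L^2L^{6/5}}\le CZ^2$. Integrating (5) against $\phi$ from $s$ to $t$ and using (12) gives
$$\int e(t)\phi\le C\theta^dA^2+C_\theta\eta^{1/2}Z^2.$$
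Hence
$$A(\theta)\le C\theta A+C_\theta\eta^{1/4}Z.\tag{15}$$

Fix $\theta=\theta_0$ small. Then (11), (14) and (15) give, for some $C_1\ge1$,
$$A(\theta_0)\le\tfrac14A+C\eta^{1/4}Z,\qquad \Pi(\theta_0)^{1/2}\le\tfrac12\Pi^{1/2}+C_1A+C\eta^{1/4}Z,$$
and $m(\theta_0)\le m+C_1A$. These imply the lemma. ∎

## 4. Decay

**Lemma 5.** *For each $\Lambda$ there is $C_\Lambda$ such that, for each $\theta\in(0,\frac18]$, some $\varepsilon>0$ has the following property. If $m(r)\le\Lambda$ and $s:=X(r)+N(r)/\varepsilon\le\varepsilon$, then $X(\theta r)\le C_\Lambda\theta s$.*

*Proof.* Consider any sequence of solutions on $P_1$, with coefficients $S_n,R_n$ satisfying (1), such that
$$m_n\le\Lambda,\qquad X_n\le s_n,\qquad N_n=o(s_n),\qquad 0<s_n\to0.$$
Arguing by contradiction, it suffices to show that $\limsup X_n(\theta)/s_n\le C\theta$ along a subsequence. In this proof $C$ may depend on $\Lambda$, but not on $\theta$ or on the sequence.

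*Step 1: the limit system.* Let $c_n$ be the mean of $Q_n$ over $P_1$, and set
$$(v_n,q_n,\pi_n,k_n)=s_n^{-1}(u_n,Q_n-c_n,p_n,K_n),\qquad\omega_n=(v_n,\nabla q_n).$$
By (12) and (13), $\partial_tq_n$ is bounded in $L^2L^{6/5}$ and $\partial_t\omega_n$ is bounded in $L^2W^{-1,6/5}$. In particular the spatial means of $q_n$ are bounded, so $q_n$ is bounded in $\mathcal E^1$.

By the Aubin–Lions lemma we may assume that $q_n\to q$ and $\omega_n\to\omega=(v,\nabla q)$ strongly in $L^2$ and weakly in $L^2H^1$. We may also assume that $\pi_n\rightharpoonup\pi$ in $L^2L^{6/5}$, that $S_n(c_n)\to S_0$, and that $R_n(c_n)\to R_0$. By (1),
$$S_n(Q_n)\to S_0,\qquad R_n(Q_n)\to R_0\qquad\text{in }L^\infty L^3.$$
Therefore $k_n\rightharpoonup R_0\nabla v$ in $L^2$. With $o(1)$ measured in $L^2L^{6/5}$,
$$\mathcal F_n/s_n=S_0^*\mathcal Lq_n-R_0^*k_n+o(1),\qquad \dot Q_n/s_n=S_0\nabla v_n+\Gamma\mathcal Lq_n+o(1).\tag{16}$$
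By the pressure splitting, on $P_{3/4}$ the sequence $\pi_n$ is a bounded sequence in $L^2$ plus $o(1)$. Thus $(v,q,\pi)$ solves (7) with constant coefficients and $g=0$, and $\|\pi\|_{L^2(P_{3/4})}\le C$. By (9),
$$\|\omega\|_{L^\infty W^{1,\infty}(P_{1/2})}+\|\pi\|_{L^2L^\infty(P_{1/2})}\le C.\tag{17}$$

*Step 2: strong convergence.* Divide (5) by $s_n^2$. On $P_{3/4}$ we have $e_n/s_n^2\to e_0$ and $f_n\cdot\dot Q_n/s_n^2\to0$ in $L^1$. Moreover $J_n/s_n^2\to J_0$ in distributions. Indeed, each term of $J_n/s_n^2$ is the product of $\omega_n$ with either a weakly convergent sequence in $L^2$ or an $o(1)$ term, and $\omega_n$ converges in $L^2$ and is bounded in $L^2L^6$.

Comparing with the equality (10), we obtain for $0\le\phi\in C_c^\infty(P_{3/4})$
$$\limsup\iint\phi\big(\nu|\nabla v_n|^2+|k_n|^2+\Gamma|\mathcal Lq_n|^2\big)\le\iint\phi\big(\nu|\nabla v|^2+|R_0\nabla v|^2+\Gamma|\mathcal Lq|^2\big).$$
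So these three sequences converge strongly in $L^2_{\rm loc}(P_{3/4})$. By ellipticity, so does $\nabla\omega_n$.

Now (16) and the pressure splitting on $P_{1/2}$, applied to $\pi_n-\pi$, show that on $P_{1/4}$ this difference is $o(1)$ plus a function bounded by $C$ in $L^2L^\infty$.

*Step 3: conclusion.* Let $\rho\le\frac14$, and let a superscript $\rho$ denote rescaling from $P_\rho$ to $P_1$. Step 2 and (17) give
$$\limsup s_n^{-1}\big(\|w_n^\rho\|_{L^2H^1}+E_n(\rho)+\Pi_n(\rho)\big)\le C\rho.$$
By (13), the same bound holds for $s_n^{-1}\|\mathcal G_n^\rho\|_{L^2L^{6/5}}$. Testing (5) with a cutoff at scale $\rho$ gives
$$A_n(\rho/2)^2\le C\|w_n^\rho\|_{L^2}^2+C\big(\Pi_n(\rho)+\|\mathcal G_n^\rho\|_{L^2L^{6/5}}\big)\|w_n^\rho\|_{L^2L^6}+o(s_n^2).$$
Taking $\rho=\theta$ and $\rho=2\theta$ completes the proof. ∎

**Proposition 6.** *Let $0<\beta<\min(1,\gamma)$ and $\Lambda,C_2\ge1$. There are $\varepsilon_1,r_1>0$ with the following property. Suppose that $r_0\le r_1$, $m(r_0)\le\Lambda$, $X(r_0)\le\varepsilon_1$, and*
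$$N(r)\le C_2r^\gamma\quad\text{whenever } r\le r_0,\ m(r)\le\Lambda+1,\ X(r)\le1.\tag{18}$$
*Then $X(r)\le C(r/r_0)^\beta$ and $m(r)\le C$ for all $r\le r_0$.*

*Proof.* Choose $\theta\le\frac18$ with $2C_{\Lambda+1}\theta\le\theta^\beta$, and take $\varepsilon\le1$ from Lemma 5. Choose $\varepsilon_1\le\varepsilon/2$ with $C_\theta\varepsilon_1\le1-\theta^\beta$, where $C_\theta$ is the constant in (11). Choose $r_1$ with $C_2r_1^\gamma\le\varepsilon\varepsilon_1$. Induction using Lemma 5 and (11) gives
$$X(\theta^kr_0)\le\varepsilon_1\theta^{k\beta},\qquad m(\theta^kr_0)\le\Lambda+C_\theta\varepsilon_1\sum_{j<k}\theta^{j\beta}\le\Lambda+1.$$
Intermediate radii cost only a constant. ∎

For a regular potential, (18) holds with $\gamma=2$. Indeed, the embedding $\mathcal E^1\subset L^{10}$ gives
$$N(r)\le Cr^2\big(1+m(r)+X(r)\big)^5.$$

## 5. From decay to smoothness

**Proposition 7.** *Let $(u,Q,p)$ be a weak solution near $z$, with $Q$ in a compact subset of the domain of $F$. Suppose that $A(z',r)\le Cr^{7/8}$ for all $z'$ near $z$ and all small $r$. Then $z$ is regular.*

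*Proof.* Put $\beta=7/8$. All norms are local, and the cylinder shrinks slightly at each step. For $h\in\mathbb R^d$, write $\varphi_h=\varphi(\cdot+h)$ and $\delta_h\varphi=\varphi_h-\varphi$. Morrey's Dirichlet growth theorem gives $|\delta_hQ|\le C|h|^\beta$.

We also need a weighted inequality of Morrey. For $\varphi\in H_0^1(B_\rho)$, the potential representation and Cauchy–Schwarz give
$$|\varphi(x)|^2\le C\rho^\beta\int|\nabla\varphi(y)|^2|x-y|^{2-d-\beta}\,dy.$$
By hypothesis, $\int_{B_\rho}|w(x,t)|^2|x-y|^{2-d-\beta}dx\le C\rho^\beta$ for a.e. $t$ and all $y\in B_\rho$. A partition of unity therefore gives, for general $\varphi\in H^1$,
$$\||w|\varphi\|_2\le C\rho^\beta\big(\|\nabla\varphi\|_2+\rho^{-1}\|\varphi\|_2\big).$$
Taking $\varphi=w$ shows that $w\in L^4$ in space-time, so $\mathcal F,p\in L^2$. Taking $\rho=|h|$ shows that
$$\|(|w|+|w_h|)\,\delta_h\varphi\|_2\le C|h|^\beta\|\nabla\varphi\|_2.\tag{19}$$

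The solution satisfies (7) with $S_0=S(Q)$, $R_0=R(Q)$ and
$$g_1=-u\cdot\nabla Q-\Gamma F'(Q),\qquad g_2=-u\otimes u-T+S^*F'(Q).$$
Let $\partial^k$ be a spatial derivative of order $k$. Then $\delta_h\partial^k(u,Q,p)$ satisfies (7) with the same coefficients. Its source $g^{(k)}$ is $\delta_h\partial^kg$ plus terms of the form
$$(\delta_hB)\,\partial^k\nabla w_h+\delta_h\big([\partial^k,B]\nabla w\big),$$
where $B$ is a smooth function of $Q$. If $w\in\mathcal E^k$ and $p\in L^2H^k$, then (8) gives
$$\|\delta_h\partial^kw\|_{\mathcal E^0}\le C|h|+C\|g^{(k)}\|_{L^2}.\tag{20}$$

*Step 1: $w\in\mathcal E^1$.* We have
$$|g^{(0)}|\le C|\delta_hQ|(1+|\nabla w_h|)+C(|w|+|w_h|)|\delta_hw|.$$
By (19) and (20), $\|\delta_hw\|_{\mathcal E^0}\le C|h|^{7/8}$. Hence
$$w\in L^\infty H^{3/4}\subset L^\infty L^4,\qquad \nabla w\in L^2H^{3/4}\subset L^2L^4.$$
It follows that $\|\delta_hQ\|_{L^\infty L^4}+\|\delta_hw\|_{L^2L^4}\le C|h|$. So $\|g^{(0)}\|_{L^2}\le C|h|$, and (20) gives $w\in\mathcal E^1$. Since $|w||\nabla w|\in L^2$, we also have $\mathcal F,p\in L^2H^1$.

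*Step 2: $w\in L^\infty$.* We have
$$|g^{(1)}|\le C|\delta_hQ|\big(|\nabla^2w_h|+|w|+|w||\nabla w_h|\big)+C|w||\delta_h\nabla w|+C|\delta_hw|(1+|\nabla w_h|).$$
Using (19), (20) and $\nabla w\in L^2L^6$, we get
$$\|\delta_h\nabla w\|_{L^\infty L^2}\le C|h|^{7/8}+C\|\delta_hw\|_{L^\infty L^3}.$$
For $1\le s\le\frac32$ we have $\|\delta_hw\|_3\le C|h|^{s-1/2}\|w\|_{H^s}$. Taking $s=1$ gives $w\in L^\infty H^{5/4}$. Taking $s=\frac54$ then gives $w\in L^\infty H^{13/8}\subset L^\infty$.

*Step 3: induction.* Suppose $w\in L^\infty\cap\mathcal E^k$. By the Gagliardo–Nirenberg inequality, $\partial^jw\in L^{2(k+1)/j}$ in space-time for $1\le j\le k+1$. Hence every product $B(Q)\prod_i\partial^{j_i}w$ with $\sum j_i\le k+1$ lies in $L^2$. This shows that
$$g\in L^2H^{k+1},\qquad[\partial^k,B]\nabla w\in L^2H^1,\qquad\mathcal F,p\in L^2H^k.$$
Since now $|\delta_hB|\le C|h|$, estimate (20) gives $w\in\mathcal E^{k+1}$.

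Thus all spatial derivatives are bounded on a fixed smaller cylinder. By the equations, $\partial_t(u,Q)\in L^2H^k$ for every $k$, which gives Hölder continuity in time. ∎

## 6. The Ball–Majumdar potential

We use the following standard facts [BM, FRSZ, W]. The function $\psi$ is smooth and convex on $\mathcal D$ and tends to $+\infty$ at $\partial\mathcal D$. The minimizing density is proportional to $\exp(n\cdot\psi'(Q)n)$.

In an eigenbasis of $\psi'(Q)$, this density is proportional to $\exp(-\sum\kappa_in_i^2)$ with $\kappa_1\ge\dots\ge\kappa_d=0$. Write $\langle\cdot\rangle$ for its expectation. By symmetry, $M$ is diagonal with entries $\lambda_i=\langle n_i^2\rangle$. Integration by parts along rotations in the $(i,j)$ plane gives
$$\lambda_j-\lambda_i=2(\kappa_i-\kappa_j)\langle n_i^2n_j^2\rangle.$$
Hence $\lambda_1\le\dots\le\lambda_d$. We also have
$$\frac1{2d\lambda_1}-\frac12\le\kappa_1\le\frac C{\lambda_1}.\tag{21}$$
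The lower bound follows from the identity, since $\lambda_d\ge1/d$ and $\langle n_1^2n_d^2\rangle\le\lambda_1$. For the upper bound, condition on the circles parallel to the $(1,d)$ plane. This gives
$$\kappa_1\lambda_1\le\sup_{s\ge0}\frac{\int_0^{\pi/2}s\sin^2\vartheta\,e^{-s\sin^2\vartheta}\,d\vartheta}{\int_0^{\pi/2}e^{-s\sin^2\vartheta}\,d\vartheta},$$
which is finite because $2\vartheta/\pi\le\sin\vartheta\le\vartheta$. For more precise estimates of this kind, see [LXZ].

The barriers below are like those used for conformation tensors in viscoelasticity.

**Lemma 8.** *Let $(u,Q,p)$ be a weak solution of the Ball–Majumdar model with any $\xi$.*

*(a) We have $\lambda_1^{-1},f\in L^4_{\rm loc}$. In particular, (18) holds locally with $\gamma=3/4$.*

*(b) If $X(z',r)\le Cr^{1/2}$ for all $z'$ near $z$ and all small $r$, then $\lambda_1\ge c>0$ near $z$.*

*Proof.* For $0<\varepsilon\le1$, let $\varphi(s)$ be either $(s+\varepsilon)^{-2}$ or $-\log(s+\varepsilon)$. Then $\Phi(Q)=\operatorname{tr}\varphi(M)$ is smooth and convex near $\overline{\mathcal D}$. Constants below do not depend on $\varepsilon$.

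By (3) and cyclicity of the trace,
$$|\Phi'\cdot S\nabla u|\le C|M\varphi'(M)|\,|\nabla u|.\tag{22}$$
Put $b_i=-\varphi'(\lambda_i)$. Then $b_1\ge\dots\ge b_d>0$ and $b_d\le C$, and
$$\Phi'\cdot\psi'=\frac1d\sum_{i<j}(b_i-b_j)(\kappa_i-\kappa_j)\ge\frac1d(b_1-b_d)\kappa_1.$$
Also $|\Phi'\cdot Q|\le Cb_1$. When $\lambda_1+\varepsilon$ is small we use (21), and otherwise $b_1$ is bounded. In both cases
$$\Phi'\cdot F'\ge\frac{c\,b_1}{\lambda_1+\varepsilon}-C.\tag{23}$$

Let $\mathscr H=\partial_t+u\cdot\nabla-\Gamma L\Delta$. Since $\partial_tQ\in L^1_{\rm loc}$ and $Q\in L^2H^2$ locally, the chain rule and convexity give
$$\mathscr H\Phi(Q)\le\Phi'\cdot(S\nabla u-\Gamma F')$$
in distributions.

(a) With the first choice of $\varphi$, (22), (23) and Young's inequality give
$$\mathscr H\Phi+c\,\Phi^2\le C(1+|\nabla u|^2).$$
Test with $\zeta^4$, where $\zeta$ is a cutoff:
$$c\iint\zeta^4\Phi^2\le C\iint\zeta^2\Phi\,(1+|u|)+C\iint\zeta^4(1+|\nabla u|^2).$$
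Absorb the first term on the right and let $\varepsilon\to0$. This gives $\lambda_1^{-1}\in L^4_{\rm loc}$, and so $f\in L^4_{\rm loc}$ by (21). Hölder's inequality gives $N(r)\le Cr^{2-(d+2)/4}\le Cr^{3/4}$.

(b) Let $g=-\log\det M\ge0$. By (a), $g\in L^q_{\rm loc}$ for all $q<\infty$. The second choice of $\varphi$, with $\varepsilon\to0$, gives $\mathscr Hg\le C(1+|\nabla u|)$. For a cutoff $\zeta$ supported near $z$, it follows that
$$(\partial_t-\Gamma L\Delta)(\zeta g)\le h_0+\operatorname{div}h_1,$$
where $h_0,h_1$ are supported in $\operatorname{supp}\zeta$ and
$$|h_0|\le C\big(1+|\nabla u|+g(1+|u|)\big),\qquad |h_1|\le Cg(1+|u|).$$

On cylinders of radius $\rho$, the root mean squares of $\nabla u$, $u$ and $g$ are at most $C\rho^{-3/2}$, $C\rho^{-1/2}$ and $C\rho^{-1/4}$, respectively. The last bound uses $g\in L^{20}_{\rm loc}$. At parabolic distance $\rho$, the heat kernel is $O(\rho^{-d})$ and its gradient is $O(\rho^{-d-1})$. Convolving with the heat kernel, we obtain
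$$\zeta g\le C\sum_{\rho=2^{-j}\le1}\big(\rho^2\rho^{-3/2}+\rho\,\rho^{-3/4}\big)<\infty.$$
Thus $\lambda_1\ge\det M\ge c$ near $z$. ∎

## 7. Proof of Theorem 1

We prove a criterion for sequences, since Theorem 2(a) needs it.

Let $(u_n,Q_n,p_n)$ be suitable weak solutions with potential $F$, whose coefficients $S_n,R_n$ satisfy (1) uniformly. Assume that they are locally bounded in the norms (4) and converge in distributions to a weak solution $(u,Q,p)$ of (2). In the Ball–Majumdar case, assume the sequence is constant. Along a subsequence,
$$\big(|\nabla w_n|^2+|K_n|^2+\tilde f_n^2\big)\,dx\,dt\rightharpoonup\mu$$
for a Radon measure $\mu$. Put $\Theta(r)=r^{2-d}\mu(\overline{P_r(z)})$.

**Proposition 9.** *The point $z$ is regular for $(u,Q,p)$ in each of the following cases:*

*(i) $\Theta(r)\le|\log r|^{-9}$ for all small $r$;*

*(ii) $\Theta(r)\to0$ as $r\to0$, and the $Q_n$ are uniformly bounded near $z$.*

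*Proof.* Let $\rho_k=\theta_0^k\rho_0$ and $\eta_k=2\Theta(\rho_k)^{1/2}+\rho_k$. Choose $\rho_0$ so small that every $\eta_k\le1$. For each $k$ we have $E_n(\rho_k)+N_n(\rho_k)\le\eta_k$ for large $n$.

The numbers $Y_k=\limsup_nY_n(\rho_k)$ and $m_k=\limsup_nm_n(\rho_k)$ are finite. By Lemma 4,
$$Y_{k+1}\le\tfrac12Y_k+C\eta_k^{1/4}(1+m_k+Y_k),\qquad m_{k+1}\le m_k+\tfrac14Y_k.$$
In particular,
$$1+m_{k+1}+Y_{k+1}\le(1+C\eta_k^{1/4})(1+m_k+Y_k).$$
In case (i), $\eta_k^{1/4}=O(k^{-9/8})$ is summable, so $m_k$ is bounded. In case (ii), $m_k$ is bounded by assumption. In both cases the first inequality then gives $Y_k\to0$. Hence
$$\lim_{k\to\infty}\limsup_nX_n(z,\rho_k)=0.$$

For $z'\in P_{\rho_k/2}(z)$ we have
$$X_n(z',\rho_k/2)\le CX_n(z,\rho_k),\qquad m_n(z',\rho_k/2)\le m_n(z,\rho_k)+CA_n(z,\rho_k).$$
Fix $k$ large. Then Proposition 6 applies at all such $z'$, uniformly for all large $n$.

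If $F$ is regular, take $\gamma=2$ and $\beta=7/8$. By lower semicontinuity, the limit satisfies $A(z',r)\le Cr^{7/8}$ and $m(z',r)\le C$. The second bound shows that $Q$ is bounded near $z$, so Proposition 7 applies.

In the Ball–Majumdar case, first take $\gamma=3/4$ and $\beta=1/2$, using Lemma 8(a). By Lemma 8(b), $Q$ is strictly physical near $z$, so $f$ is bounded there. Now increase $k$, apply Proposition 6 with $\gamma=2$ and $\beta=7/8$, and conclude by Proposition 7. ∎

Let $d=3$. By (i), every singular point is the centre of arbitrarily small cylinders with $\mu(\overline{P_r})\ge r|\log r|^{-9}$. By Vitali's covering lemma, $\Sigma$ has locally finite measure for the gauge $r|\log r|^{-9}$. Therefore
$$\mathcal P^1_{\log}(\Sigma)=0.\tag{24}$$
Taking a constant sequence proves Theorem 1(a).

In Theorem 1(b), the sequence is again constant, so $\mu$ is absolutely continuous. If $d=2$, then $\Theta(r)\to0$ at every point. If $d=3$, this holds outside a $\mathcal P^1$-null set, by the covering argument of [CKN]. Criterion (ii) completes the proof. ∎

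## 8. Proof of Theorem 2

Let $\chi\in C_c^\infty(V)$ equal $1$ on the unit ball, which contains $\overline{\mathcal D}$. The maps $S_n=\chi(Q/n)S$ and $R_n=\chi(Q/n)R$ are bounded and Lipschitz, and satisfy (1) uniformly in $n$.

### 8.1 Suitable solutions of the truncated system

Fix $n$. If $F$ is regular, put $F_\delta=F$. In the Ball–Majumdar case, define $F_\delta$ by replacing $\psi$ with its Moreau–Yosida approximation $\psi_\delta$. This function is convex with Lipschitz gradient. As $\delta\to0$ it increases to $\psi$, extended by $+\infty$ outside $\mathcal D$. It converges in $C^1_{\rm loc}(\mathcal D)$, and $|\psi_\delta'|\le|\psi'|$ on $\mathcal D$. For small $\delta$ we have $F_\delta\ge|Q|^2-C$ uniformly.

Let $j_\delta$ be an even spatial mollifier, and put $U=j_\delta*u$. We solve
$$\begin{gathered}\partial_tQ+U\cdot\nabla Q=S_n\nabla U+\Gamma H,\\
\partial_tu+U\cdot\nabla u=\nu\Delta u-\nabla p-\operatorname{div}(j_\delta*\tau),\qquad\operatorname{div}u=0,\end{gathered}\tag{25}$$
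with $f=F_\delta'(Q)$, $K=R_n\nabla U$ and $\tau=T+S_n^*H-R_n^*K$.

This system is semilinear. The nonlinear terms in the first equation are locally Lipschitz from $(u,Q)\in L^2\times H^1$ to $L^2$. In the second equation,
$$\|U\cdot\nabla u\|_2\le C_\delta\|u\|_2\|\nabla u\|_2,\qquad \|\operatorname{div}(j_\delta*\tau)\|_2\le C_\delta\|\tau\|_1,$$
and similarly for differences. These terms gain a factor $t^{1/2}$ in $L^1(0,t;L^2)$. A contraction in $\mathcal E^0\times\mathcal E^1$ therefore gives a local solution. It is global because of the energy identity
$$\frac d{dt}\int\big(e+F_\delta(Q)\big)+\int\big(\nu|\nabla u|^2+|K|^2+\Gamma|H|^2\big)=0.\tag{26}$$

This identity also bounds the norms (4) on finite time intervals, uniformly in $\delta$ and $n$. For regular $F$, use $f\in L^\infty L^2$ to bound $\mathcal LQ$. In the Ball–Majumdar case, convexity gives $\int\Delta Q\cdot\psi'_\delta(Q)\le0$, so
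$$\|L\Delta Q\|_2^2+\|\alpha_1\psi_\delta'(Q)\|_2^2\le\|H-\alpha_2Q\|_2^2.$$
The pressure, normalized to have mean zero, is bounded by the Calderón–Zygmund estimate.

Let $\delta\to0$. By Aubin–Lions and interpolation, along a subsequence $w_\delta\to w$ in $L^3$, and $Q_\delta\to Q$ a.e. and in $L^q$ for all $q<10$. In the Ball–Majumdar case, Fatou's lemma gives $Q\in\mathcal D$ a.e. In both cases $f_\delta\to F'(Q)$ a.e. and weakly in $L^2$.

Since $S_n$ and $R_n$ are bounded, $H_\delta$, $K_\delta$ and $\dot Q_\delta:=(\partial_t+U_\delta\cdot\nabla)Q_\delta$ converge weakly in $L^2$ to the corresponding expressions in $(u,Q)$. Likewise $\tau_\delta$ and $p_\delta$ converge weakly in $L^{3/2}$. So the limit is a weak solution with the given data, and (26) yields the global energy inequality.

It remains to prove (5). For a test function $\phi\ge0$, solutions of (25) satisfy
$$\begin{aligned}&\iint\phi\big(\nu|\nabla u|^2+|K|^2+\Gamma|H|^2+f\cdot\dot Q\big)\\
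&\qquad=\iint e\,\partial_t\phi+\big(eU+pu-\nu(\nabla u)^Tu-\dot Q\cdot\mathbb A\nabla Q\big)\cdot\nabla\phi+\tau:\mathcal C_\delta u,\end{aligned}$$
where $\mathcal C_\delta u=\nabla\big(j_\delta*(\phi u)\big)-\phi\nabla(j_\delta*u)$.

The kernel of $\mathcal C_\delta$ is bounded by $C|y||\nabla j_\delta(y)|$, so these operators are uniformly bounded on $L^3$. For smooth $v$ we have $\mathcal C_\delta v\to v\otimes\nabla\phi$. Hence $\mathcal C_\delta u_\delta\to u\otimes\nabla\phi$ in $L^3$, and the right side converges to $\iint(e\,\partial_t\phi+J\cdot\nabla\phi)$.

On the left, the squares are lower semicontinuous. If $F$ is regular, then $f_\delta\to f$ strongly in $L^2$, which handles the last term. In the Ball–Majumdar case, write
$$\iint\phi\,f_\delta\cdot\dot Q_\delta=-\iint F_\delta(Q_\delta)\,(\partial_t\phi+U_\delta\cdot\nabla\phi).$$
By convexity, $|\psi_\delta(Q_\delta)|\le C+|\psi_\delta'(Q_\delta)||Q_\delta|$, which is bounded in $L^{5/3}$. So $F_\delta(Q_\delta)\to F(Q)$ in $L^{3/2}$, and the expression converges to
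$$-\iint F(Q)(\partial_t\phi+u\cdot\nabla\phi)=\iint\phi\,f\cdot\dot Q.$$
The last equality follows from the chain rule for $F_\delta(Q)$ and dominated convergence. Thus the limit is suitable.

### 8.2 Proof of (a)

The suitable solutions $(u_n,Q_n,p_n)$ just constructed are bounded in the norms (4), uniformly in $n$. By (12) and (13), the same compactness argument applies as $n\to\infty$. Since $Q_n\to Q$ in $L^q$ for all $q<10$, we have $S_n(Q_n)\to S(Q)$ and $R_n(Q_n)\to R(Q)$ in $L^2$. So the limit is a weak solution of (2) satisfying the global energy inequality. The sequence satisfies the hypotheses of Section 7, and (24) gives the conclusion.

### 8.3 Proof of (b)

Take $n=1$. Since $Q\in\mathcal D$ a.e., the truncation is inactive, and Theorem 1(b) applies. When $d=2$, the solution is spatially smooth on the whole torus. The pressure equation and (2) then give smoothness in time.

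### 8.4 Proof of (c)

Take $n=1$. By Section 8.1 and Theorem 1(b), it suffices to show that solutions of (25) remain in $\overline{\mathcal D}$.

Let $\hat Q$ be the point of $\overline{\mathcal D}$ nearest to $Q$, and put $\hat M=\hat Q+I/3$. The function $\varrho(Q)=\frac12|Q-\hat Q|^2$ is convex, with Lipschitz gradient $Q-\hat Q$.

The matrix $\hat M$ maximizes $(Q-\hat Q)\cdot M'$ among positive semidefinite matrices $M'$ of trace one. Hence
$$Q-\hat Q=sI-\mathsf N,\qquad \mathsf N\ge0,\qquad \mathsf N\hat M=0,$$
where $s$ is the largest eigenvalue of $Q-\hat Q$. By (3), it follows that
$$(Q-\hat Q)\cdot S(\hat Q)\nabla U=0.$$

If $\hat Mv=0$ for a unit vector $v$, then $|\hat Q|^2\in[\frac16,\frac23]$ and
$$v\cdot F'(\hat Q)v=-\tfrac13\Big(a+\tfrac b3+(c-b)|\hat Q|^2\Big).$$
At the two endpoints of this interval, the bracket equals $(6a+b+c)/6$ and $(3a-b+2c)/3$. So it is nonnegative by (6), and therefore $(Q-\hat Q)\cdot F'(\hat Q)\ge0$.

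Finally, $S_1$ is Lipschitz and $F''\ge-C$. Testing the first equation of (25) with $Q-\hat Q$ gives
$$\frac d{dt}\int\varrho(Q)\le C\big(1+\|\nabla U\|_\infty\big)\int\varrho(Q).$$
Since $\varrho(Q_0)=0$, Gronwall's lemma gives $Q\in\overline{\mathcal D}$ for all time. ∎
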